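\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathrm{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\begin{document}

\title[Slow heating for non-summable interactions]{Slow heating for dipolar and other\\ non-summable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quantum spin system with dipolar interactions in three dimensions, driven at frequency $\omega$, keeps its energy density up to times $\exp(c\sqrt\omega)$, uniformly in the volume and in the initial state. The power $1/2$ is optimal in the class of interactions considered, whereas summable interactions give $\exp(c\omega)$. At infinite temperature, we prove slow heating for every square-summable power law.
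\end{abstract}

\maketitle

\section{Introduction}

Abanin, De Roeck and Huveneers \cite{ADH} showed that a quantum many-body system with short-range interactions absorbs energy from a periodic drive at a rate exponentially small in the frequency $\omega$. Beyond linear response, the energy density is almost conserved up to times $e^{c\omega}$ \cite{KMS,MKS,ADHH}. This phenomenon, called prethermalization, persists for interactions decaying as $r^{-\alpha}$ in $D$ dimensions if $\alpha>D$ (see also \cite{Tran,Mac}). However, $c$ is inversely proportional to the total coupling at one site, and this total diverges for the dipole-dipole interaction in three dimensions, where $\alpha=D=3$. The bounds then become empty in the thermodynamic limit, although long prethermal plateaus are observed in such systems \cite{Bea}. For $\alpha>D/2$, Ho, Protopopov and Abanin \cite{HPA} obtained an exponential bound for couplings with random signs. It holds in linear response, at high temperature, and on average over the signs. For $\alpha\le D$, we know of no volume-independent bound for fixed couplings or beyond linear response.

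Here we prove such bounds. For dipolar interactions, we show that no state heats up before the time $\exp(c\sqrt\omega)$. We also construct a system in the same class which does heat up by the time $\exp(C\sqrt{\omega\log\omega})$, so that exponentially slow heating fails in this class. At infinite temperature, we treat the whole range $D/2<\alpha\le D$.

For the infinite-temperature bound, we adapt the method which Matsuta, Koma and Nakamura \cite{MKN}, following \cite{FGCG}, used for Lieb-Robinson bounds. They cut the interaction at a range $R$, treat the short-range part by the standard theory, control the remainder by its tail, and choose $R$ at the end. Their tail is an $\ell^1$ norm, which diverges in our setting. We apply the cut to nested commutators, and measure the tail in $\ell^2$. The dipolar bound rests on an estimate for sums over graphs, one step of which uses a similar cut.

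Section~\ref{sec:models} contains the assumptions and the results. The two basic estimates are derived in Sec.~\ref{sec:split}. We deduce slow heating in Sec.~\ref{sec:slow}, and construct the example in Sec.~\ref{sec:fast}. The dipolar kernel is examined in Appendix~\ref{app:CZ}, and the absorption spectrum in Appendix~\ref{app:spec}.

\section{Models and main results}
\label{sec:models}

Let $\Lambda$ be a finite subset of $\re^D$ whose points are at mutual distance at least $1$. Thus $\Lambda$ may be a crystal of any shape, with any vacancies. Each site carries the Hilbert space $\mathbb C^q$. We fix traceless Hermitian matrices $S^a$, $1\le a\le q^2-1$, with $q^{-1}\Tr S^aS^b=\delta^{ab}$. Up to an additive constant, a Hamiltonian with one- and two-body terms can be written as
\begin{equation}\label{eq:H}
H=\sum_{x\in\Lambda}\sum_a h^a(x)S^a_x+\sum_{x,y\in\Lambda}\sum_{a,b}J^{ab}(x,y)S_x^aS_y^b,
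\end{equation}
with real coefficients and $J^{ab}(x,x)=0$. We write $p'=p/(p-1)$.

\begin{ass}\label{ass:A}
The exponent $\alpha$ satisfies $D/2<\alpha\le D$, and
\[
|h^a(x)|\le\mathcal C_0,\qquad |J^{ab}(x,y)|\le\mathcal C_0|x-y|^{-\alpha}\quad(x\ne y).
\]
\end{ass}

\begin{ass}\label{ass:B}
Assumption~\ref{ass:A} holds with $\alpha=D$, and each matrix $J^{ab}$ satisfies
\begin{equation}\label{eq:CZ}
\Vert J^{ab}\Vert_{\ell^p(\Lambda)\to\ell^p(\Lambda)}\le\mathcal C_0\max\{p,p'\},\qquad 1<p<\infty .
\end{equation}
\end{ass}

The main example for Assumption~\ref{ass:B} is the dipole-dipole interaction in $D=3$,
\begin{equation}\label{eq:dip}
\sum_{x\ne y}\frac{\mu_x\cdot\mu_y-3(\mu_x\cdot e_{xy})(\mu_y\cdot e_{xy})}{|x-y|^3},\qquad e_{xy}=\frac{x-y}{|x-y|},
\end{equation}
where the components of $\mu_x$ are uniformly bounded traceless observables at $x$. One may add bounded fields, and any two-body interaction decaying as $r^{-3-\epsilon}$. The constant $\mathcal C_0$ does not depend on $\Lambda$; see Appendix~\ref{app:CZ}.

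Let $H(t)$ be a piecewise continuous family of the form \eqref{eq:H} with period $T=2\pi/\omega$. We denote its time average by $\overline H$, and define $U(t)$ by $iU'(t)=H(t)U(t)$ and $U(0)=1$. Throughout, $C$, $c$ and $\omega_0$ are positive constants which depend only on $D$, $q$, $\alpha$ and $\mathcal C_0$. Their values may change from line to line.

\begin{thm}\label{thm:dip}
Suppose that $H(t)$ satisfies Assumption~\ref{ass:B} for all $t$, and let $\omega\ge\omega_0$. There is a $T$-periodic family of self-adjoint operators $G(t)$ such that, for all $t\ge0$,
\begin{equation}\label{eq:G}
\Vert G(t)-\overline H\Vert\le \frac{C|\Lambda|}{\omega},\qquad
\Vert U(t)^*G(t)U(t)-G(0)\Vert\le C|\Lambda|\,t\,e^{-c\sqrt\omega}.
\end{equation}
In particular,
\begin{equation}\label{eq:main}
\Vert U(t)^*\overline HU(t)-\overline H\Vert\le C|\Lambda|\bigl(\omega^{-1}+t\,e^{-c\sqrt\omega}\bigr).
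\end{equation}
\end{thm}

At infinite temperature, the natural norm is $\Vert A\Vert_\F=(\Tr A^*A/\Tr1)^{1/2}$. We put
\[
\gamma=\frac{D}{2D-\alpha},\qquad
n_\alpha(\omega)=\begin{cases}\omega^\gamma,&\alpha<D,\\ \omega/\log\omega,&\alpha=D.\end{cases}
\]

\begin{thm}\label{thm:frob}
Suppose that $H(t)$ satisfies Assumption~\ref{ass:A} for all $t$, and let $\omega\ge\omega_0$. Then the conclusions of Theorem~\ref{thm:dip} hold with $\Vert\cdot\Vert$, $|\Lambda|$ and $\sqrt\omega$ replaced by $\Vert\cdot\Vert_\F$, $|\Lambda|^{1/2}$ and $n_\alpha(\omega)$, respectively.
\end{thm}

The power $1/2$ in Theorem~\ref{thm:dip} cannot be increased.

\begin{thm}\label{thm:fast}
Let $D\ge1$ and $q=5$. There is a constant $\mathcal C_0$ with the following property. For each $\omega\ge\omega_0$, one can find $\Lambda\subset\ze^D$, a $T$-periodic family $H(t)$ satisfying Assumption~\ref{ass:B}, and a positive time $t\le\exp(C\sqrt{\omega\log\omega})$, such that
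\[
\Vert U(t)^*\overline HU(t)-\overline H\Vert\ge c|\Lambda| .
\]
\end{thm}

Taking non-interacting copies, one obtains arbitrarily large $\Lambda$ with the same property.

For Theorem~\ref{thm:frob}, we prove optimality of the exponent within linear response. Let $H$ and $W$ be time-independent, and let $P_E$ be the eigenprojections of $H$. The high-temperature absorption from a weak drive $W$, at frequencies above $\omega$, is governed by
\[
\mathcal S(\omega)=|\Lambda|^{-1}\sum_{|E-E'|\ge\omega}\Vert P_EWP_{E'}\Vert_\F^2 .
\]

\begin{thm}\label{thm:spec}
Let $\omega\ge\omega_0$. If $H$ and $W$ satisfy Assumption~\ref{ass:A}, then $\mathcal S(\omega)\le e^{-cn_\alpha(\omega)}$. Conversely, let $q=2$, $\Lambda=\{1,\dots,L\}^D$ with $L\ge C\omega^{\gamma/D}$, and
\begin{equation}\label{eq:Ising}
H=\sum_{x\ne y}\frac{Z_xZ_y}{|x-y|^{\alpha}}-\sum_xX_x,\qquad W=\sum_xX_x,
\end{equation}
where $X$ and $Z$ are Pauli matrices. Then $\mathcal S(\omega)\ge\exp(-C\omega^\gamma\log^2\omega)$.
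\end{thm}

We now interpret these statements. By \eqref{eq:main}, the energy per site of every initial state changes by $O(1/\omega)$ for $t\le\omega^{-1}e^{c\sqrt\omega}$. The square root has a simple origin. A suitably magnetized region of size $e^\beta$ produces a field of order $\beta$ at its center. In this field, about $\omega/\beta$ spins suffice to absorb one quantum of the drive. Such centers occupy a fraction $e^{-D\beta}$ of the volume, and the two costs balance at $\beta\approx\sqrt\omega$. Large fields are much rarer at infinite temperature. There, Theorem~\ref{thm:frob} shows that $\Tr(U(t)^*\overline HU(t)\overline H)/\Tr\overline H^2$ stays close to $1$, provided that $\Vert\overline H\Vert_\F$ is of order $|\Lambda|^{1/2}$. This is the kind of quantity measured by nuclear magnetic resonance \cite{Peng}. The restriction $\alpha>D/2$ is natural, since otherwise $\Vert H\Vert_\F^2/|\Lambda|$ diverges for \eqref{eq:Ising}.

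The results also apply to a static Hamiltonian $H_\omega=\omega Q+H$, where $Q$ is a sum of one-site observables with integer spectrum, such as a Zeeman term. In the interaction picture, $H(t)=e^{i\omega tQ}He^{-i\omega tQ}$ satisfies the same assumption as $H$, with a larger $\mathcal C_0$. Moreover, $U(t)=e^{i\omega tQ}e^{-itH_\omega}$, and $\overline H$ commutes with $Q$. Hence \eqref{eq:main} and its analogue in Theorem~\ref{thm:frob} hold with $e^{-itH_\omega}$ in place of $U(t)$. For \eqref{eq:dip}, this is the approximate conservation of the secular dipolar energy in a strong magnetic field.

Some questions remain. Theorems~\ref{thm:dip} and \ref{thm:fast} differ by a factor $\sqrt{\log\omega}$ in the exponent. The example is designed for its purpose, and we do not claim that \eqref{eq:dip} with a uniform drive heats as fast. Finally, we do not study the evolution of local observables during the plateau. For propagation bounds in the norm $\Vert\cdot\Vert_\F$, see \cite{CL,Shou}.

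\section{Splitting the interaction by range}
\label{sec:split}

For $R\ge1$, we write $J=J^{(<R)}+J^{(\ge R)}$ as in \cite{MKN}, according to whether $|x-y|<R$ or $|x-y|\ge R$. A ball of radius $r$ contains at most $(2r+1)^D$ sites. Summing over dyadic shells, we obtain from Assumption~\ref{ass:A} that
\begin{equation}\label{eq:sums}
\sum_y|J^{(<R)}(x,y)|\le Cf(R),\qquad \sum_y|J^{(\ge R)}(x,y)|^2\le CR^{D-2\alpha}
\end{equation}
for every component $J=J^{ab}$ and its transpose. Here $f(R)=R^{D-\alpha}$ if $\alpha<D$, and $f(R)=\log(1+R)$ if $\alpha=D$. We set
\[
\varphi(s)=s\,f(s^{1/D}),\qquad s\ge1 .
\]
Thus $\varphi(s)=s^{1/\gamma}$ if $\alpha<D$, and $\varphi(s)$ is of order $s\log(1+s)$ if $\alpha=D$.

A \emph{string} is a product $u=\prod_{x\in Y}S_x^{a_x}$, where the set $Y\subset\Lambda$ is its support. The strings form an orthonormal basis for the inner product associated with $\Vert\cdot\Vert_\F$. Let $\mathscr P_s$ be the span of the strings with $|Y|\le s$. In the next lemma, the long-range part is estimated in the manner of \cite{YL}.

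\begin{lem}\label{lem:frob}
Let $H$ satisfy Assumption~\ref{ass:A}, and let $A\in\mathscr P_s$. Then $[H,A]\in\mathscr P_{s+1}$ and
$\Vert[H,A]\Vert_\F\le C\varphi(s)\Vert A\Vert_\F$.
\end{lem}

\begin{proof}
Fix $a$ and $b$, and put $J=J^{ab}$. Let $\mathcal T$ be the set of $(u,u',x,y)$, with $x\ne y$, for which
\[
\langle u',[S_x^aS_y^b,u]\rangle=\langle[S_x^aS_y^b,u'],u\rangle\ne0 .
\]
This matrix element is bounded by $C$. The two strings agree outside $\{x,y\}$, so either of them, together with $x$ and $y$, leaves at most $q^4$ choices for the other. Both supports meet $\{x,y\}$. Moreover, at least one support contains both points. Indeed, if the support of $u$ contains $x$ but not $y$, then the commutator contains the factor $[S^a,S^{a_x}]_xS_y^b$, which is traceless at both sites. Since one-site terms preserve supports, we also see that $[H,A]\in\mathscr P_{s+1}$.

Let $A=\sum A_uu$ and $B=\sum B_{u'}u'\in\mathscr P_{s+1}$. For the short-range part, the Schwarz inequality and \eqref{eq:sums} give
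\begin{align*}
\sum_{\mathcal T}|J^{(<R)}(x,y)||A_u||B_{u'}|
&\le\Bigl(\sum_{\mathcal T}|J^{(<R)}||A_u|^2\Bigr)^{1/2}\Bigl(\sum_{\mathcal T}|J^{(<R)}||B_{u'}|^2\Bigr)^{1/2}\\
&\le Csf(R)\Vert A\Vert_\F\Vert B\Vert_\F .
\end{align*}
In the same way, the one-site terms contribute at most $Cs\Vert A\Vert_\F\Vert B\Vert_\F$.

For the long-range part, let $\mathcal T'\subset\mathcal T$ be the subset on which the support of $u'$ contains $x$ and $y$. Each $u'$ has at most $(s+1)^2$ such pairs. Therefore,
\begin{align*}
\sum_{\mathcal T'}|J^{(\ge R)}(x,y)||A_u||B_{u'}|
&\le\Bigl(\sum_{\mathcal T'}|J^{(\ge R)}|^2|A_u|^2\Bigr)^{1/2}\Bigl(\sum_{\mathcal T'}|B_{u'}|^2\Bigr)^{1/2}\\
&\le Cs^{3/2}R^{D/2-\alpha}\Vert A\Vert_\F\Vert B\Vert_\F .
\end{align*}
On $\mathcal T\setminus\mathcal T'$, we exchange the roles of $u$ and $u'$. We conclude that
\[
\Vert[H,A]\Vert_\F\le Cs\bigl(1+f(R)+s^{1/2}R^{D/2-\alpha}\bigr)\Vert A\Vert_\F ,
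\]
and choose $R=s^{1/D}$.
\end{proof}

The operator norm requires an estimate for sums over graphs. Let $\Gamma=(V,E)$ be a finite connected graph. Multiple edges are allowed, but the two endpoints $e_\pm$ of an edge $e$ are distinct. To each edge, we attach a kernel $J_e$ which vanishes on the diagonal and obeys the bounds imposed on $J^{ab}$ in Assumption~\ref{ass:B}. These bounds are invariant under transposition. For functions $g_v$ on $\Lambda$, we put
\begin{equation}\label{eq:I}
I_\Gamma(g)=\sum_{x\in\Lambda^V}\ \prod_{e\in E}J_e(x_{e_-},x_{e_+})\prod_{v\in V}g_v(x_v).
\end{equation}

\begin{lem}\label{lem:graph}
There is a constant $\mathcal C_1$, depending only on $D$ and $\mathcal C_0$, such that
\[
|I_\Gamma(g)|\le\mathcal C_1^{|E|}\,\nu^{|V|-1}\prod_{v\in V}\Vert g_v\Vert_{p_v}
\]
whenever $1\le p_v\le\nu$ and $\sum_v1/p_v=1$.
\end{lem}

\begin{proof}
Note that $\nu\ge|V|$. We use induction on the number of bridges, that is, edges whose removal disconnects $\Gamma$.

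Suppose first that there is no bridge. The case $|V|=1$ is trivial, so let $|V|\ge2$. Put $w(x)=\prod_e|J_e(x_{e_-},x_{e_+})|$. We fix one variable $x_v$ and sum $w$ over the others. Consider the configurations in which a given edge $e$ is a longest one, with length in $[R,2R)$ and $R=2^k$. Then $e$ belongs to the long-range part, and its factor is at most $\mathcal C_0R^{-D}$. All the other edges belong to the short-range part of range $2R$.

Since $e$ is not a bridge, there is a spanning tree which avoids $e$. We bound the remaining factors outside this tree by $\mathcal C_0$. We then sum over the variables, from the leaves towards $v$. By \eqref{eq:sums}, each sum gives at most $C(k+1)$. Using $\sum_k2^{-k}(k+1)^j\le C^{j+1}j!$ and $|V|-1\le|E|$, we obtain
\[
\sum_{x:\ x_v\text{ fixed}}w(x)\le C^{|E|}\,|E|\sum_{k\ge0}2^{-kD}(k+1)^{|V|-1}\le\mathcal C_1^{|E|}\nu^{|V|-1}
\]
for a suitable $\mathcal C_1\ge\mathcal C_0$. The claim follows from H\"older's inequality for the measure $w$:
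\[
|I_\Gamma(g)|\le\prod_v\Bigl(\sum_xw(x)|g_v(x_v)|^{p_v}\Bigr)^{1/p_v}.
\]

Next, let $e$ be a bridge. It joins a vertex $u$ of a component $\Gamma_1=(V_1,E_1)$ to a vertex $v$ of a component $\Gamma_2=(V_2,E_2)$. Define $r$ by $1/r=\sum_{z\in V_2}1/p_z$. Since $V_1$ and $V_2$ are nonempty, we have $r,r'\le\nu$. Let $F(x_v)$ be the sum \eqref{eq:I} for $\Gamma_2$ with the variable $x_v$ held fixed. We apply the induction hypothesis to $\Gamma_2$, with $g_v$ multiplied by an arbitrary function in $\ell^{r'}$. By duality,
\[
\Vert F\Vert_r\le\mathcal C_1^{|E_2|}\nu^{|V_2|-1}\prod_{z\in V_2}\Vert g_z\Vert_{p_z}.
\]
Orienting $e$ from $u$ to $v$, we have $\Vert J_eF\Vert_r\le\mathcal C_0\nu\Vert F\Vert_r$ by \eqref{eq:CZ}. Now $I_\Gamma(g)$ is the sum for $\Gamma_1$ with $g_u$ replaced by $g_u\cdot J_eF$. The induction hypothesis, with $1/p_u$ replaced by $1/p_u+1/r$, finishes the proof.
\end{proof}

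\section{Proof of Theorems~\ref{thm:dip} and \ref{thm:frob}}
\label{sec:slow}

For Hamiltonians $H_0,\dots,H_n$ of the form \eqref{eq:H}, we write
\[
\mathcal K_n=[H_n,[H_{n-1},\dots,[H_1,H_0]\dots]],\qquad n\ge1 .
\]

\begin{lem}\label{lem:nested}
If all $H_k$ satisfy Assumption~\ref{ass:A}, then
\begin{equation}\label{eq:nestF}
\Vert\mathcal K_n\Vert_\F\le|\Lambda|^{1/2}\bigl(C\varphi(n)\bigr)^n .
\end{equation}
If all $H_k$ satisfy Assumption~\ref{ass:B}, then
\begin{equation}\label{eq:nest}
\Vert\mathcal K_n\Vert\le|\Lambda|\,(Cn^2)^n .
\end{equation}
\end{lem}

\begin{proof}
We have $H_0\in\mathscr P_2$, and $\Vert H_0\Vert_\F^2\le C|\Lambda|$ because $2\alpha>D$. Hence \eqref{eq:nestF} follows by applying Lemma~\ref{lem:frob} $n$ times.

To prove \eqref{eq:nest}, we pass to classical symbols, as in \cite{Lieb}. We expand an operator $A$ in strings, and replace each $S^a_x$ by a real variable $m_x^a$. This gives a polynomial $f_A(m)$, which is affine in each vector $m_x$. With the uniform probability measure on the unit vectors of $\mathbb C^q$, one has
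\[
1=\int q|\psi\rangle\langle\psi|\,d\psi,\qquad
S^a=\int(q+1)\langle\psi,S^a\psi\rangle\;q|\psi\rangle\langle\psi|\,d\psi .
\]
Taking tensor products, we see that $A$ is an integral of values of $f_A$ against a positive operator-valued measure of total mass $1$. Consequently,
\begin{equation}\label{eq:symbol}
\Vert A\Vert\le\sup\bigl\{|f_A(m)|\ :\ |m_x^a|\le(q+1)\sqrt q\ \text{ for all }x,a\bigr\}.
\end{equation}

We introduce the vector fields
\[
\xi_x^a=\sum_b\bigl(f_{S_x^aS_x^b}-m_x^am_x^b\bigr)\frac{\partial}{\partial m_x^b},\qquad
\eta_x^a=\sum_b\bigl(f_{S_x^bS_x^a}-m_x^am_x^b\bigr)\frac{\partial}{\partial m_x^b}.
\]
Their coefficients are polynomials in $m_x$ of degree at most $2$. By testing on $1$ and on $m_x^b$, we find $f_{S_x^aA}=(m_x^a+\xi_x^a)f_A$ and $f_{AS_x^a}=(m_x^a+\eta_x^a)f_A$. Therefore $f_{[H,A]}=(\mathscr D_1+\mathscr D_2+\mathscr D_3)f_A$, where
\begin{align*}
\mathscr D_1&=\sum h^a(x)(\xi_x^a-\eta_x^a),\\
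\mathscr D_2&=\sum J^{ab}(x,y)\bigl\{m_y^b(\xi_x^a-\eta_x^a)+m_x^a(\xi_y^b-\eta_y^b)\bigr\},\\
\mathscr D_3&=\sum J^{ab}(x,y)\bigl\{\xi_x^a\xi_y^b-\eta_x^a\eta_y^b\bigr\}.
\end{align*}

By a \emph{graph term}, we mean a sum \eqref{eq:I} of the following kind. Each $J_e$ is a coupling of one of the $H_k$. Each $g_v(x)$ is a monomial in $m_x$, multiplied by a possibly empty product of fields $h^a(x)$ of the $H_k$. The \emph{degree} of the term is the sum of the degrees of its monomials. The symbol of $H_0$ is a sum of at most $C$ graph terms, each with at most two vertices and degree at most two.

We apply the $\mathscr D_i$ to a graph term of degree $\delta$, using the Leibniz rule. Each vector field then acts on the monomial at one vertex. The result is a combination of graph terms of degree at most $\delta+2$, as follows.
\begin{itemize}
\item $\mathscr D_1$ keeps the graph and adds one field factor. The absolute values of the coefficients sum to at most $C\delta$.
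\item $\mathscr D_2$ attaches a new vertex by a new edge. The corresponding sum is at most $C\delta$.
\item $\mathscr D_3$ joins two existing vertices by a new edge. They are distinct because $J^{ab}(x,x)=0$. The corresponding sum is at most $C\delta^2$.
\end{itemize}
In each case, the graph stays connected.

Put $\nu=n+2$. Every term arising in $n$ steps has at most $\nu$ vertices, at most $\nu$ edges, at most $\nu$ field factors, and degree at most $2\nu$. To a combination $\sum_ic_iI_{\Gamma_i}$, we assign the weight $\sum_i|c_i|\nu^{|V_i|-1}$. The initial weight is at most $C\nu$. One step multiplies the weight by at most $C(\delta+\delta\nu+\delta^2)\le C\nu^2$, where $\delta=2\nu$.

Finally, let $m$ be as in \eqref{eq:symbol}. Lemma~\ref{lem:graph} with $p_v=|V|$ shows that each graph term is bounded by $C^\nu\nu^{|V|-1}|\Lambda|$. Hence $|f_{\mathcal K_n}(m)|\le C^\nu\nu^{2n+1}|\Lambda|$, and \eqref{eq:nest} follows from \eqref{eq:symbol}.
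\end{proof}

We finish by truncating the Magnus series, as in \cite{KMS,MKS}. Let $U_\lambda(t,t')$ be the propagator of $\lambda H(t)$. For fixed $\Lambda$ and small real $\lambda$, there is a convergent expansion
\[
\log U_\lambda(t+T,t)=-iT\sum_{k\ge0}\lambda^{k+1}\Omega_k(t),
\]
where the $\Omega_k(t)$ are self-adjoint and $T$-periodic, and $\Omega_0=\overline H$. We use the following consequence of the explicit formula in \cite{BMP,Str}: there are scalar functions $\vartheta_k$ with $|\vartheta_k|\le1$ such that
\begin{equation}\label{eq:Magnus}
\Omega_k(t)=\frac1T\int_{[0,T]^{k+1}}\vartheta_k(t_0,\dots,t_k)\,[H(t+t_k),\dots,[H(t+t_1),H(t+t_0)]\dots]\prod_jdt_j .
\end{equation}
By periodicity, $U_\lambda(t+T,t)=U_\lambda(t,0)U_\lambda(T,0)U_\lambda(t,0)^*$. We take the logarithm, differentiate in $t$, and compare powers of $\lambda$. This gives $\Omega_{k+1}'=-i[H(t),\Omega_k]$. Hence $G=\sum_{k=0}^{n-1}\Omega_k$ satisfies
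\begin{equation}\label{eq:drift}
\frac{d}{dt}\,U(t)^*G(t)U(t)=U(t)^*\,i[H(t),\Omega_{n-1}(t)]\,U(t).
\end{equation}

Suppose that Assumption~\ref{ass:B} holds, and let $\mathcal C_2$ be the constant in \eqref{eq:nest}. We take the largest $n$ with $T\mathcal C_2n^2\le e^{-1}$, so that $n\ge c\sqrt\omega$. By \eqref{eq:Magnus} and \eqref{eq:nest},
\[
\Vert G(t)-\overline H\Vert\le|\Lambda|\sum_{k=1}^{n-1}(T\mathcal C_2k^2)^k\le|\Lambda|\,T\mathcal C_2\sum_{k\ge1}k^2e^{-(k-1)}\le\frac{C|\Lambda|}\omega .
\]
Similarly, the norm of \eqref{eq:drift} is at most $|\Lambda|\,T^{n-1}(\mathcal C_2n^2)^n\le C|\Lambda|e^{-n/2}$. This proves \eqref{eq:G}, and \eqref{eq:main} follows by the triangle inequality.

Under Assumption~\ref{ass:A}, we use \eqref{eq:nestF} and the unitary invariance of $\Vert\cdot\Vert_\F$. The same estimates hold with $k^2$ replaced by $\varphi(k)$, and the largest admissible $n$ is now at least $cn_\alpha(\omega)$. \qed

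\section{Proof of Theorem~\ref{thm:fast}}
\label{sec:fast}

We realize the mechanism described in Sec.~\ref{sec:models}. A few spins in a large field absorb energy from the drive and pass it on to the bulk. A clock in the sense of Feynman \cite{Fey} repeats this cycle.

Let $s$ be a large integer, and put
\[
\beta=\lceil s\log s\rceil,\qquad\omega=2s\beta,\qquad N=\lceil e^{D\beta}\rceil,\qquad\ell=4s+\omega .
\]
Then $s\log\omega\le C\beta$ and $\beta\le C\sqrt{\omega\log\omega}$. It suffices to treat these values of $\omega$. The other frequencies are reached by passing to $\lambda H(\lambda t)$ with $1/2\le\lambda\le1$.

\subsection*{The Hamiltonian}
We denote the basis of $\mathbb C^5$ by $|0\rangle,\dots,|4\rangle$, and put $\sigma^+=|1\rangle\langle0|$ and $\sigma^-=|0\rangle\langle1|$. The set $\Lambda\subset\ze^D$ consists of the following sites.
\begin{itemize}
\item There are $\ell$ \emph{clock} sites and $4s$ \emph{storage} sites in the ball $|x|<\rho$, where $\rho=C\omega^{1/D}$.
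\item All lattice points with $\rho\le|y|\le\rho e^\beta$ are \emph{source} sites.
\item There are $2\omega$ disjoint \emph{batteries} of $N$ further sites each, within distance $C(\omega N)^{1/D}$ of the origin.
\end{itemize}
Thus $|\Lambda|\le C\omega N$.

The clock sites are labeled by $i\in\ze/\ell\ze$. For $0\le r\le3$, the clock is at position $j=4i+r$ if site $i$ is in the state $|r+1\rangle$ and the other clock sites are in $|0\rangle$. The step from $j$ to $j+1$ is made by
\[
c_j=|r+2\rangle\langle r+1|_i\quad(r\le2),\qquad c_j=|0\rangle\langle4|_i\otimes|1\rangle\langle0|_{i+1}\quad(r=3).
\]
The four steps with the same $i$ form the $i$-th \emph{block}. To each step, we attach an operator $A_j$. For $r=0$ and $r=3$, it is the identity. For $r=1$ and $r=2$, it is defined as follows.
\begin{enumerate}
\item[(a)] In the blocks $0,\dots,2s-1$, it is $\sigma^+$ on a storage site. Each storage site is used once.
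\item[(b)] The remaining blocks form $2s$ consecutive groups of $1+\beta$ blocks. In the first block of a group, $A_j$ is $\sigma^-$ on a storage site. Again, each storage site is used once. In the other $\beta$ blocks, $A_j=N^{-1}\sum_y\sigma_y^+$, where $y$ runs over a battery. Each battery is used once.
\end{enumerate}

We give the state $|1\rangle$ energy $\beta$ at a storage site and energy $1$ at a battery site. The state $|r+1\rangle$ at the clock site $i$ has energy $e_{4i+r}$, and all other states have energy $0$. Here $e_0=0$, and $e_{j+1}-e_j$ equals $\beta$ if $A_j=\sigma^-$, equals $-1$ at a battery step, and vanishes otherwise. Then $0\le e_j\le2\beta$ and $e_{4\ell}=0$. Every step in (b) conserves the total energy.

The energies at the clock and storage sites are too large to be fields in \eqref{eq:H}, so we produce them with the sources. For such a site $x$, let $\beta d_x$ be the traceless part of its energy operator. Then $\Vert d_x\Vert\le2$. On the sources, let $w(y)$ be the multiple of $|y|^{-D}$ with $\sum_yw(y)=\beta$, so that $w(y)\le C|y|^{-D}$. We set
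\[
H_{\rm d}=\sum_{x}\sum_{y\text{ source}}w(y)\,d_x\otimes\bigl(|0\rangle\langle0|-|1\rangle\langle1|\bigr)_y+\sum_{y\text{ battery}}|1\rangle\langle1|_y .
\]
When all sources are in $|0\rangle$, this gives the prescribed energies up to a constant. We ignore additive constants from now on. The Hamiltonian is
\[
H(t)=H_{\rm d}+\frac1\omega\sum_{j=0}^{4\ell-1}\bigl(e^{-i\nu_j\omega t}c_jA_j+\text{h.c.}\bigr),
\]
where $\nu_j=1$ for $j=4s-1$ and $j=4s$, and $\nu_j=0$ otherwise.

Let us check Assumption~\ref{ass:B}. All terms act on at most two sites, and the one-site terms are bounded. Couplings inside the ball $|x|<\rho$ are $O(1/\omega)$, and couplings to a battery are $O(1/(\omega N))$. Both are $O(|x-y|^{-D})$. They have bounded row and column sums, and hence are bounded on every $\ell^p$. The couplings to the sources are $O(|x-y|^{-D})$ because $|x-y|\le2|y|$. Summing over dyadic shells gives $\Vert w\Vert_{p'}\le Cp\,\rho^{-D/p}$. The norm of these couplings on $\ell^p$ is therefore at most $C\omega^{1/p}\Vert w\Vert_{p'}\le Cp$.

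\subsection*{Reduction to a Jacobi matrix}
Let $\chi_{-1}$ be the state with the clock at position $-1$ and all other sites in $|0\rangle$. Define unit vectors $\chi_j$ by $c_jA_j\chi_j=\omega\kappa_j\chi_{j+1}$ with $\kappa_j>0$, where the index of $c_jA_j$ is read modulo $4\ell$. In the cycle $k=\lfloor j/4\ell\rfloor$, each battery goes from the symmetric state with $k$ excitations to the one with $k+1$. Hence
\[
\kappa_j=\frac{\sqrt{(k+1)(N-k)}}{\omega N}\ge\frac1{\omega\sqrt N}
\]
at a battery step, and $\kappa_j=1/\omega$ at every other step.

The sequence ends at $M=4\ell N+8s+5$, where the next step meets a full battery. It cannot be continued backwards from $\chi_{-1}$, because the preceding step meets an empty battery. Each adjoint $(c_jA_j)^*$ maps $\chi_{j+1}$ to $\omega\kappa_j\chi_j$. So the span of $\chi_{-1},\dots,\chi_M$ is invariant under $H(t)$, and we work in this space.

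Let $E_j$ be the eigenvalue of $H_{\rm d}$ on $\chi_j$, with $E_{-1}=0$. Let $\mathsf n$ be multiplication by $\mathsf n_j=\sum_{0\le i<j}\nu_i$, where $\nu_i$ is extended periodically. Passing to the interaction picture, we have $U(t)=e^{-i\omega t\mathsf n}e^{-it\mathsf J}$, where
\[
(\mathsf Ju)_j=\kappa_{j-1}u_{j-1}+v_ju_j+\kappa_ju_{j+1},\qquad v_j=E_j-\omega\mathsf n_j ,
\]
and $u_{-2}=u_{M+1}=0$.

The potential $v$ has period $4\ell$. Starting from $v_1=0$, it climbs to $v_{4s-1}=\omega$. It then takes the values $v_{4s}=0$ and $v_{4s+1}=-\omega$, and climbs back to $v_{8s-1}=0$. It vanishes on the rest of the cycle. We call the set $1<j<8s-1$, and each of its translates by a multiple of $4\ell$, a \emph{barrier}. By construction,
\begin{equation}\label{eq:odd}
v_{4s+i}=-v_{4s-i}\qquad(0\le i\le4s).
\end{equation}

\subsection*{Solutions at zero energy}
Put $\kappa_{-2}=1/\omega$, and consider the recursion
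\[
\kappa_{j-1}u_{j-1}+v_ju_j+\kappa_ju_{j+1}=0,\qquad-1\le j<M .
\]
All $\kappa_j$ with $0\le j<8s$ are equal. Thus the equation at $j=4s$ gives $u_{4s+1}=-u_{4s-1}$. By \eqref{eq:odd} and induction, $u_{4s+i}=(-1)^iu_{4s-i}$ for $0\le i\le4s$. In particular,
\[
(u_{8s-1},u_{8s})=(-u_1,u_0),
\]
and the same holds in every cycle. The barriers are therefore transparent at zero energy. Outside them, $u_{j+1}=-(\kappa_{j-1}/\kappa_j)u_{j-1}$. We also recall that $\kappa_{4i+1}=\kappa_{4i+2}$, and that $\kappa_{4i}=\kappa_{4i+3}=1/\omega$.

Let $\psi$ and $\phi$ be the solutions with $(\psi_{-2},\psi_{-1})=(0,1)$ and $(\phi_{-2},\phi_{-1})=(1,0)$. Outside the barriers, $\psi$ vanishes at even $j$ and has modulus $1$ at odd $j$. It follows that $|\psi_j|$ has period $4\ell$. Since $M$ is odd and $\psi_{M-1}=v_M=0$, the last row of $\mathsf J\psi$ also vanishes. Thus $\psi$ spans the kernel of $\mathsf J$.

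Outside the barriers, $\phi$ vanishes at odd $j$, and $|\phi_{4i}|=1$ and $|\phi_{4i+2}|\le\sqrt N$. Inside a barrier, both solutions are bounded by $(1+\omega^2)^{8s}$. Consequently, their $\ell^2$ norms on $\{-1,\dots,M\}$ are at most $e^{C\beta}$.

These bounds isolate the eigenvalue $0$; compare \cite{LS}. The Wronskian $\kappa_j(\psi_j\phi_{j+1}-\psi_{j+1}\phi_j)$ equals $-1/\omega$. If $u$ is an eigenvector of $\mathsf J$ with eigenvalue $E\ne0$, variation of constants gives
\[
u_j-u_{-1}\psi_j=-\omega E\sum_{-1\le i<j}(\psi_i\phi_j-\phi_i\psi_j)u_i .
\]
Since $u$ is orthogonal to $\psi$, we have $\Vert u\Vert\le\Vert u-u_{-1}\psi\Vert\le2\omega|E|\Vert\psi\Vert\Vert\phi\Vert\Vert u\Vert$. Hence every nonzero eigenvalue satisfies $|E|\ge\delta:=e^{-C\beta}$.

\subsection*{Heating}
Let $\mathsf X$ be multiplication by $2\omega\lfloor j/4\ell\rfloor$. It commutes with $\mathsf n$, and $\Vert\overline H-\mathsf X\Vert\le4\omega$ on the invariant space. In the state $\hat\psi=\psi/\Vert\psi\Vert$, the cycles $k=0,\dots,N-1$ have equal probability. Neither of the incomplete cycles $k=-1$ and $k=N$ has a larger probability. So the variance of $\mathsf X$ is at least $(\omega N/2)^2$.

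With the normalized eigenvectors $u_E$ of $\mathsf J$, we have
\[
\Vert(U(t)^*\mathsf XU(t)-\mathsf X)\hat\psi\Vert^2=\Vert(e^{it\mathsf J}-1)\mathsf X\hat\psi\Vert^2=\sum_{E\ne0}2(1-\cos Et)\,|\langle u_E,\mathsf X\hat\psi\rangle|^2 .
\]
The average of $2(1-\cos Et)$ over $0\le t\le2/\delta$ is at least $1$. Hence the last sum is at least the variance of $\mathsf X$ for some such $t$. At this time,
\[
\Vert U(t)^*\overline HU(t)-\overline H\Vert\ge\tfrac12\omega N-8\omega\ge c|\Lambda| ,
\]
and $t\le2e^{C\beta}\le\exp(C\sqrt{\omega\log\omega})$. \qed

\appendix

\section{Assumption~\ref{ass:B} for the dipolar kernel}
\label{app:CZ}

Let $K(z)=\Theta(z/|z|)|z|^{-D}$, where $\Theta$ is a smooth function on the unit sphere with mean zero. By the Calder\'on--Zygmund theorem, the principal value convolution $\mathcal R$ with $K$ satisfies $\Vert\mathcal R\Vert_{L^p\to L^p}\le C\max\{p,p'\}$ for $1<p<\infty$ \cite[Chap.~II, \S\S4.2 and 6.2]{Stein}. In this appendix, $C$ depends only on $D$ and $\Theta$.

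\begin{lem}
The matrix with entries $K(x-y)$ for $x\ne y$, and with zero diagonal, has norm at most $C\max\{p,p'\}$ on $\ell^p(\Lambda)$.
\end{lem}

\begin{proof}
The open balls $B_x$ of radius $1/2$ around the points of $\Lambda$ are disjoint. Let $b$ be their volume, and put $\widetilde K(x,y)=b^{-2}\langle1_{B_x},\mathcal R1_{B_y}\rangle$. Testing $\mathcal R$ on functions which are constant on these balls and zero elsewhere, we get $\Vert\widetilde K\Vert_{\ell^p\to\ell^p}\le b^{-1}\Vert\mathcal R\Vert_{L^p\to L^p}$. In particular, the entries of $\widetilde K$ are bounded. For $|x-y|\ge2$, the mean value theorem gives $|\widetilde K(x,y)-K(x-y)|\le C|x-y|^{-D-1}$. The difference of the two matrices thus has bounded row and column sums, and is bounded on every $\ell^p$.
\end{proof}

For \eqref{eq:dip}, we take $\Theta(e)=\delta_{ij}-3e_ie_j$, which has mean zero on the sphere in $\re^3$. Expanding $\mu_x$ in the basis $S^a_x$ only multiplies these matrices on both sides by bounded diagonal matrices. Hence Assumption~\ref{ass:B} holds.

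\section{Proof of Theorem~\ref{thm:spec}}
\label{app:spec}

Write $\mathscr L=[H,\,\cdot\,]$. Then $\mathcal S(\omega)$ is the mass which a positive measure gives to $\{|\lambda|\ge\omega\}$. By \eqref{eq:nestF}, the even moments of this measure satisfy
\begin{equation}\label{eq:mom}
\mathcal M_{2n}=|\Lambda|^{-1}\Vert\mathscr L^nW\Vert_\F^2\le\bigl(C\varphi(n)\bigr)^{2n}.
\end{equation}
The upper bound follows from $\mathcal S(\omega)\le\omega^{-2n}\mathcal M_{2n}$, on taking the largest $n$ with $C\varphi(n)\le\omega/e$.

For the lower bound, we use the positivity exploited by Cao \cite{Cao} for short-range Ising models. The operators $Z^AX^B=\prod_{x\in A}Z_x\prod_{x\in B}X_x$, with $A,B\subset\Lambda$, form an orthonormal basis. We have
\begin{align*}
[Z_xZ_y,Z^AX^B]&=2Z^{A\triangle\{x,y\}}X^B&&\text{if }|B\cap\{x,y\}|=1,\\
[-X_x,Z^AX^B]&=2Z^AX^{B\triangle\{x\}}&&\text{if }x\in A,
\end{align*}
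and these commutators vanish otherwise. Thus every term of $\mathscr L$ has nonnegative entries in this basis. Discarding terms can only decrease the coefficients of $\mathscr L^nW$.

Let $s=l^D$ with an integer $l\le L/2$. The set $\Lambda$ contains at least $|\Lambda|/(4^Ds)$ disjoint cubes $Q$ of side $2l$. In each of them, choose a cube $B$ of side $l$, and list its points along a nearest-neighbor path $x_1,\dots,x_s$. Starting from $X_{x_1}$, we apply the terms $Z_{x_i}Z_{x_{i+1}}$ and $-X_{x_{i+1}}$ in turn, for $i=1,\dots,s-1$. After $2(s-1)$ steps, we reach $Z^AX^B$ for some $A\subset B$, with coefficient at least $1$.

Next, we apply $m$ times the sum of all $ZZ$ terms inside $Q$. This gives $\Phi^mZ^AX^B$, where
\[
\Phi=4\sum_{x\in B}\sum_{y\in Q\setminus B}|x-y|^{-\alpha}Z_xZ_y .
\]
When all spins in $Q$ point up, $\Phi\ge cs^{1/\gamma}$. Hence $\Vert\Phi^m\Vert_\F^2\ge2^{-2^Ds}(cs^{1/\gamma})^{2m}$. We take $m=\lceil s\log s\rceil$ and $n=m+2(s-1)$. Adding the contributions of the cubes, we obtain for large $s$ that
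\[
\mathcal M_{2n}\ge(4^Ds)^{-1}2^{-2^Ds}(cs^{1/\gamma})^{2m}\ge(c_1s^{1/\gamma})^{2n}
\]
with a constant $c_1>0$. Here we have used $s\log s\le n$.

Choose the smallest $l$ with $c_1s^{1/\gamma}\ge2\omega$. Then $l\le C\omega^{\gamma/D}$, $n\le C\omega^\gamma\log\omega$ and $\varphi(2n)\le C\omega\log^2\omega$. The measure has total mass $1$, so the Schwarz inequality gives
\[
(2\omega)^{2n}\le\mathcal M_{2n}\le\omega^{2n}+\bigl(\mathcal M_{4n}\,\mathcal S(\omega)\bigr)^{1/2}.
\]
Together with \eqref{eq:mom}, this yields
\[
\mathcal S(\omega)\ge\frac{\omega^{4n}}{\mathcal M_{4n}}\ge(C\log^2\omega)^{-4n}\ge\exp(-C\omega^\gamma\log^2\omega).
\]
\qed

\begin{thebibliography}{99}

\bibitem{ADH} D. A. Abanin, W. De Roeck and F. Huveneers, Exponentially slow heating in periodically driven many-body systems, Phys. Rev. Lett. \textbf{115}, 256803 (2015).

\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems, Commun. Math. Phys. \textbf{354}, 809--827 (2017).

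\bibitem{Bea} W. Beatrez et al., Floquet prethermalization with lifetime exceeding 90 s in a bulk hyperpolarized solid, Phys. Rev. Lett. \textbf{127}, 170603 (2021).

\bibitem{BMP} I. Bia{\l}ynicki-Birula, B. Mielnik and J. Pleba\'nski, Explicit solution of the continuous Baker--Campbell--Hausdorff problem and a new expression for the phase operator, Ann. Phys. \textbf{51}, 187--200 (1969).

\bibitem{Cao} X. Cao, A statistical mechanism for operator growth, J. Phys. A \textbf{54}, 144001 (2021).

\bibitem{CL} C.-F. Chen and A. Lucas, Optimal Frobenius light cone in spin chains with power-law interactions, arXiv:2105.09960.

\bibitem{Fey} R. P. Feynman, Quantum mechanical computers, Found. Phys. \textbf{16}, 507--531 (1986).

\bibitem{FGCG} M. Foss-Feig, Z.-X. Gong, C. W. Clark and A. V. Gorshkov, Nearly linear light cones in long-range interacting quantum systems, Phys. Rev. Lett. \textbf{114}, 157201 (2015).

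\bibitem{HPA} W. W. Ho, I. Protopopov and D. A. Abanin, Bounds on energy absorption and prethermalization in quantum systems with long-range interactions, Phys. Rev. Lett. \textbf{120}, 200601 (2018).

\bibitem{KMS} T. Kuwahara, T. Mori and K. Saito, Floquet--Magnus theory and generic transient dynamics in periodically driven many-body quantum systems, Ann. Phys. \textbf{367}, 96--124 (2016).

\bibitem{LS} Y. Last and B. Simon, Fine structure of the zeros of orthogonal polynomials IV: A priori bounds and clock behavior, Comm. Pure Appl. Math. \textbf{61}, 486--538 (2008).

\bibitem{Lieb} E. H. Lieb, The classical limit of quantum spin systems, Commun. Math. Phys. \textbf{31}, 327--340 (1973).

\bibitem{Mac} F. Machado, D. V. Else, G. D. Kahanamoku-Meyer, C. Nayak and N. Y. Yao, Long-range prethermal phases of nonequilibrium matter, Phys. Rev. X \textbf{10}, 011043 (2020).

\bibitem{MKN} T. Matsuta, T. Koma and S. Nakamura, Improving the Lieb--Robinson bound for long-range interactions, Ann. Henri Poincar\'e \textbf{18}, 519--528 (2017).

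\bibitem{MKS} T. Mori, T. Kuwahara and K. Saito, Rigorous bound on energy absorption and generic relaxation in periodically driven quantum systems, Phys. Rev. Lett. \textbf{116}, 120401 (2016).

\bibitem{Peng} P. Peng, C. Yin, X. Huang, C. Ramanathan and P. Cappellaro, Floquet prethermalization in dipolar spin chains, Nature Phys. \textbf{17}, 444--447 (2021).

\bibitem{Shou} L. Shou, A. Le, T. Upadhyaya, T. C. Mooney and A. V. Gorshkov, Optimal Frobenius light cones for power-law systems in any dimension, arXiv:2611.18829.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Str} R. S. Strichartz, The Campbell--Baker--Hausdorff--Dynkin formula and solutions of differential equations, J. Funct. Anal. \textbf{72}, 320--345 (1987).

\bibitem{Tran} M. C. Tran, A. Ehrenberg, A. Y. Guo, P. Titum, D. A. Abanin and A. V. Gorshkov, Locality and heating in periodically driven, power-law-interacting systems, Phys. Rev. A \text
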